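\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\renewcommand{\phi}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Quantum ergodic restriction for Cauchy data]{Quantum ergodic restriction for Cauchy data: an energy proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Christianson, Toth and Zelditch that a quantum ergodic sequence of eigenfunctions has quantum ergodic Cauchy data on a hypersurface $H$. With the distance to $H$ as time, the microlocal lift of the Cauchy data is the initial value of an energy. An exact formula for the derivative of this energy lets us replace the initial value by a time average, whose limit is given by interior quantum ergodicity. No restriction estimate is used, and $H$ need not separate. The same formula covers $O(h)$ quasimodes, and eigenfunctions with an arbitrary limit measure.
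\end{abstract}

\maketitle

\section{Introduction}

Quantum ergodic restriction (QER) theorems describe eigenfunctions of high frequency along a hypersurface. Let $(M,g)$ be a compact Riemannian manifold of dimension $n\ge2$, possibly with boundary, and let $\phi_h$ be a sequence of solutions of
\begin{equation}\label{heq}
(-h^2\Delta_g-1)\phi_h=0,\qquad \|\phi_h\|_{L^2(M)}=1,\qquad h=h_j\to0^+.
\end{equation}
We work only in the interior $M^\circ$, so the boundary condition is immaterial.

Let $H\subset M^\circ$ be a smooth compact embedded hypersurface without boundary, with a smooth unit normal field $\nu$, and write $D_\nu=-i\partial_\nu$. Christianson, Toth and Zelditch \cite[Theorem 1]{CTZ} proved, for separating $H$, that the Cauchy data $(\phi_h|_H,\,hD_\nu\phi_h|_H)$ inherit quantum ergodicity from $\phi_h$. The aim of this note is a simpler proof of their theorem. The case $H=\partial M$ goes back to \cite{GL,HaZe,Bu}, and interior hypersurfaces of Euclidean domains were treated in \cite{TZ1}. For the Dirichlet data alone one needs a dynamical condition on $H$ \cite{TZ1,TZ2,DZ}. Galkowski and Zelditch \cite{GZ} later extended the argument of \cite{CTZ} to arbitrary limit measures, and Christianson and Toth \cite{CT} recovered the theorem from a study of quantum flux through cross sections in phase space.

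We now fix notation; the standard facts that we use are listed in \S\ref{Appendix}. The sequence $\phi_h$ has \emph{limit measure} $\omega$ if
\begin{equation}\label{QE}
\ip{T\phi_h}{\phi_h}_{L^2(M)}\to\int\sigma(T)\,d\omega
\end{equation}
for each $T\in\Psi^0_{sc}(M)$ whose kernel is compactly supported in $M^\circ\times M^\circ$. Here $\sigma(T)$ is the principal symbol. We call the sequence \emph{quantum ergodic} if $\omega=\mu/\mu(S^*M)$, where $\mu$ is the Liouville measure, defined on $S^*M$ by $dx\,d\xi=d|\xi|_g\,d\mu$. For $a\in S^0_{sc}(H)$ with principal symbol $a_0$, put $A=Op_H(a)$. The microlocal lift of the Cauchy data is
\[
\Phi_h(a):=\ip{A\,hD_\nu\phi_h|_H}{hD_\nu\phi_h|_H}_{L^2(H)}
+\ip{A(1+h^2\Delta_H)\phi_h|_H}{\phi_h|_H}_{L^2(H)},
\]
where $\Delta_H\le0$ is the Laplacian of the induced metric.

\begin{theorem}\label{thm1}
Let $H$ be as above, separating or not, and let $\phi_h$ be a quantum ergodic sequence of eigenfunctions \eqref{heq}. Then for every $a\in S^0_{sc}(H)$,
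\[
\lim_{h\to0^+}\Phi_h(a)=\frac{4}{\mu(S^*M)}\int_{B^*H}a_0(x',\xi')\,(1-|\xi'|^2)^{1/2}\,d\sigma,
\]
where $d\sigma=dx'\,d\xi'$ is the symplectic measure on the unit coball bundle $B^*H$.
\end{theorem}

\begin{remark}
It is noted in \cite{CTZ} that the theorem extends to quasimodes with $\|(h^2\Delta_g+1)\phi_h\|_{L^2}=o(h)$. We show in \S\ref{quasi} that $O(h)$ is enough.
\end{remark}

Since no subsequence is extracted, we recover the restricted form of quantum unique ergodicity (QUE) found in \cite{CTZ}.

\begin{corollary}
If an orthonormal basis of eigenfunctions is QUE on $M$, then the limit in Theorem \ref{thm1} holds along the entire basis.
\end{corollary}

In \cite{CTZ} the words ``quantum ergodic'' are also used for a sequence with any limit measure, although the formula above is specific to Liouville measure. The next theorem covers this wider reading. The limit was computed in \cite{GZ}, where it is written as a flux through $S^*_HM$. We denote by $t$ the signed distance to $H$ and by $\tau$ its dual variable in Fermi coordinates.

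\begin{theorem}\label{thm2}
Let the eigenfunctions \eqref{heq} have an arbitrary limit measure $\omega$. Then for every $a\in S^0_{sc}(H)$ the following limits exist and are equal:
\[
\lim_{h\to0^+}\Phi_h(a)=\lim_{\epsilon\to0^+}\frac1\epsilon\int_{\{|t|<\epsilon\}}a_0(x',\xi')\,\tau^2\,d\omega.
\]
\end{theorem}

The proofs in \cite{CTZ,GZ} apply Green's formula, on a domain $M_+$ bounded by $H$, to a commutator with a test operator depending on a small parameter. One must then identify the boundary terms up to a remainder, expand a Poisson bracket, and take limits of matrix elements truncated to $M_+$. In \cite{CTZ} the last step involves a second cutoff and a triple limit. The boundary remainder is $O(h)$ times the squared $L^2(H)$ norm of the Cauchy data \cite[\S3]{GZ}. The trace inequality only shows that it is $O(1)$, so a further restriction estimate is needed as well.

Our proof of Theorem \ref{thm1} does without these steps. We define an energy $E_h(t)$ with $E_h(0)=\Phi_h(a)$ exactly, and the product rule shows that every eigenfunction satisfies
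\[
|E_h(t)-E_h(0)|\le C\,\|\phi_h\|_{L^2(\{\operatorname{dist}(\cdot,H)<|t|\})}.
\]
Hence $\Phi_h(a)$ is close to an average of $E_h$, which is an interior matrix element.

The cancellation behind this inequality is the one behind the Rellich identities of \cite{GL,Bu,CTZ}, and \eqref{identity} below may be regarded as a differential form of them. An energy on parallel hypersurfaces, without a test operator, was used by Barnett, Hassell and Tacy \cite[\S2]{BHT} to bound eigenfunctions near a boundary; see also \cite{HT}. Dyatlov and Zworski \cite{DZ} turn restricted matrix elements into interior ones by averaging along the flow, away from glancing directions. Our contribution is the weighted microlocal energy \eqref{energy}, whose derivative has no remainder and is controlled by the mass of $\phi_h$ alone, and the shorter argument that results.

\section{Energy approach: Proof of Theorem \ref{thm1}}

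Write $H(\epsilon)=\{|t|<\epsilon\}$. Fix $\epsilon_0>0$ so that $H(2\epsilon_0)$ lies in $M^\circ$ and carries Fermi coordinates $(x',t)$, with dual variables $(\xi',\tau)$. Throughout, $0<\epsilon<\epsilon_0/2$, and constants $C$ are independent of $h$, $t$ and $\epsilon$. A dot denotes $\partial_t$, and unlabelled norms and inner products are those of $L^2(H)$.

In these coordinates $g=dt^2+g_t$ and $dV_g=J\,dV_H\,dt$, where $J(x',t)>0$ and $J(x',0)=1$. Moreover $\Delta_g=J^{-1}\partial_tJ\partial_t+\Delta_{g_t}$. The operator $Q(t):=1+h^2\Delta_{g_t}$ has principal symbol $q=1-|\xi'|^2_{g_t}$, and $JQ$ is symmetric on $L^2(H)$. With $u(t):=\phi_h(\cdot,t)$, equation \eqref{heq} reads
\begin{equation}\label{system}
h\dot u=v,\qquad h\,\partial_t(Jv)=-JQu,
\end{equation}
the first equation being the definition of $v$. Put $G(t):=JAJ$ and define the energy
\begin{equation}\label{energy}
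E_h(t):=\ip{Gv}{v}+\ip{GQu}{u}.
\end{equation}
Since $J=1$ on $H$, we have $E_h(0)=\Phi_h(a)$.

\subsection{The derivative of the energy}
Write $\ip{Gv}{v}=\ip{AJv}{Jv}$ and recall that $A$ does not depend on $t$. By \eqref{system} and the symmetry of $JQ$,
\begin{align*}
h\,\partial_t\ip{Gv}{v}&=-\ip{GQu}{v}-\ip{JQAJv}{u},\\
h\,\partial_t\ip{GQu}{u}&=\phantom{-}\ip{GQu}{v}+\ip{JAJQv}{u}+h\ip{(\dot GQ+G\dot Q)u}{u}.
\end{align*}
Adding the two lines gives
\begin{equation}\label{identity}
\dot E_h=\ip{Kv+(\dot GQ+G\dot Q)u}{u},\qquad K:=h^{-1}J\,[AJ,Q].
\end{equation}
Uniformly in $t$, we have $K\in\Psi^1_{sc}(H)$ and $\dot GQ+G\dot Q\in\Psi^2_{sc}(H)$. Thus
\[
|\dot E_h|\le C\big(\|v\|_{H^1_h(H)}+\|u\|_{H^2_h(H)}\big)\,\|u\|.
\]
The factor in parentheses is bounded in $L^2((-\epsilon_0,\epsilon_0),dt)$ by the interior elliptic estimate \eqref{elliptic} with $m=2$. Now let $\psi\in C_0^\infty(-\epsilon,\epsilon)$ be nonnegative with integral one. By Cauchy--Schwarz,
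\begin{equation}\label{average}
\Big|\Phi_h(a)-\int\psi E_h\,dt\Big|\le\int_{-\epsilon}^{\epsilon}|\dot E_h|\,dt\le C\,\|\phi_h\|_{L^2(H(\epsilon))}.
\end{equation}

\subsection{The average of the energy}
One integration by parts in $t$ gives
\begin{equation}\label{T}
\int\psi E_h\,dt=\ip{T\phi_h}{\phi_h}_{L^2(M)},\qquad T:=J^{-1}\big(hD_t\,\psi G\,hD_t+\psi GQ\big).
\end{equation}
This operator is pseudodifferential in $x'$ and differential in $t$, so \eqref{QE} does not literally apply to it. The following standard fact closes the gap.

\begin{lemma}\label{tangential}
Let $T=\sum_kT_k(t)(hD_t)^k$ be a finite sum, where the $T_k(t)$ are semiclassical pseudodifferential operators on $H$, smooth in $t$ and compactly supported in $|t|<\epsilon_0$. If $\phi_h$ has limit measure $\omega$, then \eqref{QE} holds for $T$, with $\sigma(T):=\sum_k\sigma(T_k)\tau^k$.
\end{lemma}

\begin{proof}
Use a partition of unity on $H$. By pseudolocality and \eqref{elliptic}, the off-diagonal pieces contribute $O(h^\infty)$. So we may assume that the kernel of $T$ is supported in $\Gamma\times\Gamma$, with $\Gamma$ compact in a Fermi chart, and write $T=b(x,hD)$ in the left quantization. Choose a cutoff $\theta$ in the chart with $\theta=1$ near $\Gamma$, and $\chi\in C_0^\infty(\R^n)$ equal to $1$ at all unit covectors over $\operatorname{supp}\theta$. Since $T\theta=T$,
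\[
T=(b\chi)(x,hD)\,\theta+TY,\qquad Y:=\theta\,(1-\chi(hD))\,\theta.
\]
Both $(b\chi)(x,hD)\theta$ and $Y$ belong to $\Psi^0_{sc}(M)$. On $S^*M$, which carries $\omega$, their principal symbols are $\sigma(T)$ and $0$. Hence \eqref{QE} gives the stated limit for the first term. Applied to $Y^*Y$, it gives $\|Y\phi_h\|_{L^2(M)}\to0$. Since $T^*\phi_h$ is bounded in $L^2(M)$ by \eqref{elliptic}, the second term contributes $\ip{Y\phi_h}{T^*\phi_h}_{L^2(M)}\to0$.
\end{proof}

The operator in \eqref{T} has symbol $\psi Ja_0(\tau^2+q)$, and $q=\tau^2$ on $S^*M$. Therefore
\begin{equation}\label{weak}
\lim_{h\to0^+}\int\psi E_h\,dt=2\int\psi\,Ja_0\,\tau^2\,d\omega.
\end{equation}

\subsection{End of the proof}
Let $\omega=\mu/\mu(S^*M)$. Where $\tau\ne0$, the cosphere bundle consists of the two sheets $\tau=\pm q^{1/2}$, and $d\mu=q^{-1/2}\,d\sigma\,dt$ on each. So the right side of \eqref{weak} equals $\int\psi e\,dt$, where
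\[
e(t):=\frac{4}{\mu(S^*M)}\int_{T^*H}Ja_0\,\max(q,0)^{1/2}\,d\sigma.
\]
The function $e$ is continuous, and $e(0)$ is the limit claimed in the theorem.

Fix $\beta\in C_0^\infty((-2,2);[0,1])$ with $\beta=1$ on $[-1,1]$. Testing \eqref{QE} on the function $\beta(t/\epsilon)$ gives $\limsup_{h\to0^+}\|\phi_h\|^2_{L^2(H(\epsilon))}\le C\epsilon$. By \eqref{average} and \eqref{weak},
\[
\limsup_{h\to0^+}|\Phi_h(a)-e(0)|\le C\epsilon^{1/2}+\sup_{|t|\le\epsilon}|e(t)-e(0)|.
\]
Letting $\epsilon\to0^+$ proves Theorem \ref{thm1}. \qed

\subsection{Quasimodes}\label{quasi}
Let $\phi_h$ be smooth, normalized and quantum ergodic, with $(h^2\Delta_g+1)\phi_h=hf_h$ and $\|f_h\|_{L^2(M)}\le C$. Then \eqref{elliptic} still holds for $m=2$, and this is the only case used above, because the operator in \eqref{T} has total order two. The second equation in \eqref{system} gains the term $hJf_h$, so \eqref{identity} gains $\ip{Gf_h}{v}+\ip{Gv}{f_h}$. This adds $C\|h\partial_t\phi_h\|_{L^2(H(\epsilon))}$ to the right side of \eqref{average}. By Lemma \ref{tangential} for $hD_t\,\beta(t/\epsilon)\,hD_t$, the upper limit of the new term is again $O(\epsilon^{1/2})$. The rest of the proof is unchanged.

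\section{Proof of Theorem \ref{thm2}}

Formulas \eqref{identity}--\eqref{weak} hold for any limit measure. Now, however, $\phi_h$ may concentrate on $H$, so we need another reason for
\[
d(\epsilon):=\limsup_{h\to0^+}\int_{-\epsilon}^\epsilon|\dot E_h|\,dt
\]
to tend to zero with $\epsilon$. Moving $K$, $\dot G$ and $G$ to the other side of the inner product in \eqref{identity}, we find
\[
|\dot E_h|\le C\big(\|v\|+\|Qu\|+\|\dot Qu\|\big)\,\|u\|_{H^1_h(H)}.
\]
By Cauchy--Schwarz, \eqref{elliptic} and Lemma \ref{tangential},
\begin{equation}\label{d}
d(\epsilon)^2\le C\int\beta(t/\epsilon)\,(\tau^2+q^2+\dot q^2)\,d\omega.
\end{equation}

We claim that $\tau=q=\dot q=0$ holds $\omega$-almost everywhere on $\{t=0\}$. This was shown in \cite{GZ}; here is a direct proof. Let $X$ be the Hamilton field of $|\xi|_g^2=\tau^2+1-q$, so that $Xt=2\tau$ and $X\tau=\dot q$. Let $f$ and $\zeta\ge0$ be smooth real functions on $T^*H(\epsilon_0)$, the cotangent bundle of the collar, with $\zeta$ compactly supported. Apply the invariance \eqref{invariance} to $b=\delta\arctan(f/\delta)\,\zeta\,Xf$:
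\[
\int\frac{\zeta\,(Xf)^2}{1+f^2/\delta^2}\,d\omega=-\delta\int\arctan(f/\delta)\,X(\zeta Xf)\,d\omega=O(\delta).
\]
Letting $\delta\to0^+$, we see that $Xf=0$ almost everywhere on $\{f=0\}$. The choices $f=t$ and $f=\tau$, together with $q=\tau^2$ on $S^*M$, prove the claim. By \eqref{d} and dominated convergence, $d(\epsilon)\to0$.

Next combine the first inequality in \eqref{average} with \eqref{weak}, and let $\psi$ tend pointwise and boundedly to $(2\epsilon)^{-1}\mathbf 1_{(-\epsilon,\epsilon)}$. This gives
\[
\limsup_{h\to0^+}\Big|\Phi_h(a)-\frac1\epsilon\int_{\{|t|<\epsilon\}}Ja_0\,\tau^2\,d\omega\Big|\le d(\epsilon).
\]
Since $d(\epsilon)\to0$, the Cauchy criterion shows that the two quantities being compared converge, as $h\to0^+$ and $\epsilon\to0^+$ respectively, to the same limit. Finally $|J-1|\le C|t|$, so replacing $J$ by $1$ costs at most $C\int_{\{|t|<\epsilon\}}\tau^2\,d\omega$. This tends to zero by the claim. \qed

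\section{Appendix}\label{Appendix}

\subsection{Semiclassical background}
The class $S^k_{sc}$ consists of symbols $a\sim\sum_{j\ge0}h^ja_j$ in the H\"ormander class $S^k_{1,0}$, with principal symbol $a_0$. The corresponding operators form the class $\Psi^k_{sc}$, and $Op_H$ is any fixed quantization on $H$. The norm of $H^m_h$ is the Sobolev norm in which each derivative carries a factor $h$. We have used the following standard facts, for which see \cite[Chapters 4, 5, 7, 9 and 14]{Zw}.

\begin{enumerate}
\item Products and adjoints stay in the calculus, with the usual principal symbols, and $[\Psi^k_{sc},\Psi^l_{sc}]\subset h\Psi^{k+l-1}_{sc}$. Operators in $\Psi^k_{sc}$ are bounded from $H^s_h$ to $H^{s-k}_h$, uniformly in $h$. Between cutoffs with disjoint supports they are $O(h^\infty)$ on $L^2$.

\item For $U\Subset M^\circ$ and each $m$, the solutions of \eqref{heq} satisfy
\begin{equation}\label{elliptic}
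\|\phi_h\|_{H^m_h(U)}\le C_{m,U}.
\end{equation}
For $m=2$ it suffices that $\phi_h$ and $h^2\Delta_g\phi_h$ be bounded in $L^2(M)$.

\item A limit measure of solutions of \eqref{heq} is finite, nonnegative and carried by $S^*M$. If $X$ is the Hamilton field of $|\xi|_g^2$, then
\begin{equation}\label{invariance}
\int Xb\,d\omega=0\qquad\text{for all }b\in C_0^\infty(T^*M^\circ).
\end{equation}
\end{enumerate}

\end{document}
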